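\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{preliminaries}{Preliminaries}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\setminus}{\smallsetminus}

\title{Rationality of Peskine sixfolds by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
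We give short, self-contained proofs of the two theorems of Benedetti and
Faenzi on special Peskine sixfolds: rationality along the divisor
$\cD^{3,3,10}$, and a fibration in intersections of two quadrics, with an
odd-degree criterion for rationality, along the divisor $\cD^{1,6,10}$. In
the second case, the normal form of a trivector in six variables identifies
the fibers with the toric threefold $p_1q_1=p_2q_2=p_3q_3$, and the criterion
follows by taking a norm.
\end{abstract}

\maketitle

\section{Introduction}

A trivector in ten variables determines a hyperk\"ahler fourfold, discovered
by Debarre and Voisin \cite{DV}, and a Fano variety, the Peskine sixfold.
Their Hodge structures are related in the same way as those of a cubic
fourfold and its variety of lines \cite{BS}. This suggests looking for
rational Peskine sixfolds along the divisors of the moduli space where a K3
surface appears, as Benedetti and Faenzi did in \cite{BF}. The purpose of
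this paper is to give simpler proofs of their results.

Let $V_{10}$ be a complex vector space of dimension ten. For
$\sigma\in\wedge^3V_{10}^\vee$ and $v\in V_{10}$, write
$\sigma_v\coloneqq\sigma(v,\cdot,\cdot)$. The Peskine variety of $\sigma$ is
\[
X_1^\sigma\coloneqq\{[v]\in\bP(V_{10})\mid \rank\sigma_v\leq 6\},
\]
and the two divisors in question are, for $(a,b)=(3,3)$ and $(a,b)=(1,6)$,
\[
\cD^{a,b,10}\coloneqq\{\sigma\mid \sigma(V_a,V_b,V_{10})=0
\text{ for some flag }V_a\subset V_b\subset V_{10}\}.
\]
The following statements contain the two main theorems of \cite{BF}.

\begin{theorem*}[Theorem \ref{thm:3310}]
The Peskine variety of a general trivector in $\cD^{3,3,10}$ is a rational
sixfold.
\end{theorem*}

\begin{theorem*}[Proposition \ref{prop:model}, Theorem \ref{thm:1610}]
Let $\sigma$ be general in $\cD^{1,6,10}$. Projection from $[V_1]$ maps
$X_1^\sigma$ birationally onto a sixfold $X_{1.2}^\sigma$ fibered over
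$\bP^3$, with general fiber the intersection of two quadrics
\[
T\coloneqq\{p_1q_1=p_2q_2=p_3q_3\}\subset\bP^5.
\]
The generic fiber is rational over $\CC(\bP^3)$ if and only if some fourfold
$Z\subset X_{1.2}^\sigma$ cuts a curve of odd degree on the general fiber. In
that case $X_1^\sigma$ is rational.
\end{theorem*}

The second theorem rests on one observation. Each $\bP^5$ of the fibration
is the projectivization of a space $E$ on which $\sigma$ induces a trivector,
and a general trivector in six variables splits $E$ as $E_+\oplus E_-$, with
summands of dimension three. In terms of this splitting, the rank condition
becomes two bilinear equations on $E_+\times E_-$, which define $T$, and one
linear equation, which inverts the projection. The splitting also provides
a line through every rational point of the generic fiber, and the toric
structure turns a point of odd degree into a rational point.

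In the rest of the introduction we compare this with earlier work and prove
two lemmas used in both cases. Section \ref{sec:3310} treats $\cD^{3,3,10}$,
Section \ref{sec:1610} treats $\cD^{1,6,10}$, and Section \ref{sec:open}
contains two questions.

\begin{preliminaries}
The index of a space $V_i$ or $U_i$ is its dimension, and $\bP(E)$
parametrizes lines in $E$. We give $X_1^\sigma$ its reduced structure.
\emph{General} means in a dense Zariski open subset. We fix the flag
$V_a\subset V_b$ and consider the vector space
\[
\Sigma\coloneqq\{\sigma\in\wedge^3V_{10}^\vee\mid\sigma(V_a,V_b,V_{10})=0\}.
\]
Since $\cD^{a,b,10}=\GL(V_{10})\cdot\Sigma$, it suffices to treat a general
$\sigma\in\Sigma$. When $a=1$, we fix a generator $e$ of $V_1$.
\end{preliminaries}

\subsection{Review of earlier proofs}

The projections used below, and the subspaces $U_7$ and $U_9$ attached to
their fibers, come from \cite{BF}. For $\cD^{3,3,10}$, following a suggestion
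of Song, Benedetti and Faenzi show that the projection from $\bP(V_3)$ has
linear fibers. They then exclude fibers of positive dimension by means of a
K3 surface of degree $22$ and a third divisor $\cD^{4,7,7}$. We keep their
first step and replace the second by one example.

For $\cD^{1,6,10}$, they obtain the fibration through an intermediate model
$X_{1.1}^\sigma$, two orbital degeneracy loci and a Macaulay2 computation.
Here these are replaced by the $4\times4$ matrix of Proposition
\ref{prop:fiber}. Their criterion, which assumes the generic fiber of $Z$ to
be geometrically integral, relies on Colliot-Th\'el\`ene's appendix to
\cite{HT}, and so on the theorems of Springer and Amer on quadratic forms.

The closest later work is by Ohmiya \cite{O}. He takes the fibration from
\cite{BF} and, again with the theorems of Springer and Amer, removes the
integrality assumption. He also proves \cite[Conjecture 4.1]{BF}, which we do
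not address. The special shape of the pencil of quadrics is already visible
in his work: he uses three distinguished members of it, and describes the
derived category of the generic fiber by a curve with six nodes.

Our proofs use neither Springer's nor Amer's theorem, and no computer
calculation. Several ingredients are classical, although we prove what we
need. For the normal form of a trivector in six variables, see \cite{Hi}. For
projection from a line, see \cite[Proposition 2.2]{CTSSD}; the determinant
argument we use for it is also in \cite[Section 3]{O}. Our norm computation is
the usual restriction--corestriction argument for a torsor under a torus, made
explicit. Forms of six-nodal intersections of two quadrics are studied as
toric varieties, in another context, in \cite{HTZ}.

\subsection{Two lemmas on two-forms}

\begin{lemma}\label{lem:rank}
Let $\varphi$ be a two-form on a vector space $V$, and let $A\subset V$ be an
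isotropic subspace with $A\cap\ker\varphi=0$. Then
$\rank\varphi=2\dim A+\rank\varphi|_{A^\perp}$.
\end{lemma}

\begin{proof}
The space $A^\perp$ has codimension $\dim A$, and the kernel of
$\varphi|_{A^\perp}$ is $A^\perp\cap A^{\perp\perp}=A\oplus\ker\varphi$.
\end{proof}

The next lemma lets us impose open conditions without losing a component of
$X_1^\sigma$. Set
\[
I\coloneqq\{(\sigma,[v])\in\Sigma\times(\bP(V_{10})\setminus\bP(V_b))\mid
\rank\sigma_v\leq6\}.
\]

\begin{lemma}\label{lem:dense}
For $\sigma\in\Sigma$, the set $X_1^\sigma$ is non-empty and all its
components have dimension at least six. If $I^\circ\subset I$ is open and
non-empty, then its fiber $I^\circ_\sigma$ over a general $\sigma\in\Sigma$
is dense in $X_1^\sigma$.
\end{lemma}

\begin{proof}
The set $X_1^\sigma$ contains $\bP(V_a)$. Since $\sigma_v$ is a form on
$V_{10}/\CC v$, it is locally the preimage of the variety of skew-symmetric
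$9\times9$ matrices of rank at most six, which has codimension three. This
gives the first assertion. In particular no component of $X_1^\sigma$ lies in
$\bP(V_b)$, so $I_\sigma$ is dense in $X_1^\sigma$.

It now suffices to prove that $I$ is irreducible. Indeed, all components of
$I_\sigma$ then have dimension at least $\dim I-\dim\Sigma$, while the general
fiber of $I\setminus I^\circ$ has smaller dimension.

The stabilizer of the flag in $\GL(V_{10})$ is connected and acts
transitively on $\bP(V_{10})\setminus\bP(V_b)$, so we may fix $v$. Choose a
linear form $\xi$ with $\xi(v)=1$ and $\xi(V_b)=0$. Every trivector is uniquely
$\sigma=\xi\wedge\varphi+\psi$, where $\varphi=\sigma_v$ and $\psi$ are forms
on $V_{10}/\CC v$. It lies in $\Sigma$ exactly when $\varphi(V_a,V_b)=0$ and
$\psi(V_a,V_b,\cdot)=0$. So the fiber of $I$ over $[v]$ is the product of a
vector space with
\[
R\coloneqq\{\varphi\in\wedge^2(V_{10}/\CC v)^\vee\mid
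\rank\varphi\leq6,\ \varphi(V_a,V_b)=0\}.
\]
We claim that $R$ is the set of sums $\sum_{i=1}^3\alpha_i\wedge\alpha_i'$ in
which the linear forms $\alpha_i,\alpha_i'$ on $V_{10}/\CC v$ satisfy the
following conditions:
\begin{itemize}
\item for $(a,b)=(3,3)$, the forms $\alpha_1,\alpha_2,\alpha_3$ vanish on
$V_3$;
\item for $(a,b)=(1,6)$, the form $\alpha_1$ vanishes on $V_6$, and
$\alpha_2,\alpha_2',\alpha_3,\alpha_3'$ vanish on $e$.
\end{itemize}
This exhibits $R$ as the image of a vector space, and so ends the proof.

Such sums clearly lie in $R$. Conversely, let $\varphi\in R$. In the first
case, take for the $\alpha_i$ equations of a maximal isotropic subspace
containing $V_3$; it has codimension at most three. In the second case, if
$\varphi(e,f)=1$ for some $f$, take $\alpha_1=\varphi(e,\cdot)$ and
$\alpha_1'=\varphi(f,\cdot)$. Then $\varphi-\alpha_1\wedge\alpha_1'$ has rank
at most four and has $e$ in its kernel. If $e\in\ker\varphi$ and
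$\rank\varphi\leq4$, take $\alpha_1=0$. If $e\in\ker\varphi$ and
$\rank\varphi=6$, then $\dim(V_6+\ker\varphi)\leq8$. Take $\alpha_1\neq0$
vanishing on this sum, and complete it to symplectic coordinates on the
quotient by $\ker\varphi$.
\end{proof}

\section{Rationality along the divisor
\texorpdfstring{$\cD^{3,3,10}$}{D(3,3,10)}}\label{sec:3310}

Here $\sigma(V_3,V_3,V_{10})=0$. We project from $\bP(V_3)$ to
$\bP^6=\bP(V_{10}/V_3)$, whose points are the subspaces $U_4\supset V_3$.

\begin{theorem}\label{thm:3310}
For general $\sigma\in\cD^{3,3,10}$, the variety $X_1^\sigma$ is irreducible
and the projection $X_1^\sigma\dashrightarrow\bP^6$ is birational.
\end{theorem}

\begin{proof}
Given $(\sigma,U_4)\in\Sigma\times\bP^6$, the orthogonal of $V_3$ with respect
to $\sigma_v$ is the same for all $v\in U_4\setminus V_3$, and it contains
$U_4$. Suppose that it has dimension seven, that is,
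$V_3\cap\ker\sigma_v=0$, and call it $U_7$. Since $\sigma(U_4,U_4,U_7)=0$, we
have a linear map
\[
L\colon U_4\longrightarrow\wedge^2(U_7/U_4)^\vee\cong\CC^3,\qquad
v\longmapsto\sigma_v|_{U_7}.
\]
Call the pair $(\sigma,U_4)$ \emph{good} if moreover $L|_{V_3}$ is bijective.

Good pairs form an open set, and this set is non-empty. Indeed, take
coordinates $w,x_i,y_i,z_i$ on $V_{10}$, with $i\in\mathbb Z/3$, such that
$V_3=\{w=y=z=0\}$, and let
\[
\sigma=\sum_i x_i\wedge(w\wedge y_i+z_{i+1}\wedge z_{i+2}),\qquad
U_4=\{y=z=0\}.
\]
Then $U_7=\{y=0\}$, and $L$ sends the standard basis of $V_3$ to the three
forms $z_{i+1}\wedge z_{i+2}$.

For a good pair and $v\in U_4\setminus V_3$, Lemma \ref{lem:rank} with $A=V_3$
gives $\rank\sigma_v=6+\rank L(v)$. So $X_1^\sigma$ meets
$\bP(U_4)\setminus\bP(V_3)$ in exactly one point, namely $\bP(\ker L)$. For
general $\sigma$, the map $U_4\mapsto\bP(\ker L)$ is therefore a section of the
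projection over a dense open subset of $\bP^6$. Its image is dense in
$X_1^\sigma$ by Lemma \ref{lem:dense}, applied to the part of $I$ lying over
the good pairs.
\end{proof}

\section{Rationality along the divisor
\texorpdfstring{$\cD^{1,6,10}$}{D(1,6,10)}}\label{sec:1610}

Now $\sigma(V_1,V_6,V_{10})=0$. The points of $\bP^3=\bP(V_{10}/V_6)$ are the
subspaces $U_7\supset V_6$. Let $\bP(\cV_7/V_1)\to\bP^3$ be the
$\bP^5$-bundle with fibers $\bP(U_7/V_1)$. Projection from $[V_1]$ defines a
morphism
\[
\pi\colon\bP(V_{10})\setminus\bP(V_6)\longrightarrow\bP(\cV_7/V_1),
\]
which sends $[v]$ to the point $[v\bmod V_1]$ of the fiber over $V_6+\CC v$.

\begin{definition}
We write $X_{1.2}^\sigma$ for the closure of
$\pi(X_1^\sigma\setminus\bP(V_6))$, with its reduced structure. We set
$k\coloneqq\CC(\bP^3)$ and write $X_{1.2/k}^\sigma\subset\bP^5_k$ for the
generic fiber of $X_{1.2}^\sigma\to\bP^3$.
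\end{definition}

These are the varieties so named in \cite{BF}. The flag is omitted from the
notation because it is unique for general $\sigma$ \cite{BS}; the proofs do not
use this fact.

\subsection{Digression: trivectors and quadrics in six variables}

Let $E$ be a vector space with coordinates $p_1,p_2,p_3,q_1,q_2,q_3$ over an
algebraically closed field of characteristic zero. Put $E_+=\{q=0\}$ and
$E_-=\{p=0\}$, and decompose $x\in E$ accordingly as $x=x_++x_-$.

\begin{lemma}\label{lem:six}
Let $\tau=p_1\wedge p_2\wedge p_3+q_1\wedge q_2\wedge q_3$. If $x_+$ and $x_-$
are non-zero, then $\tau_x$ has rank four and kernel
$\langle x_+,x_-\rangle$; otherwise it has rank at most two. In particular
$\tau$ determines the unordered pair $\{E_+,E_-\}$. The $\GL(E)$-orbit of
$\tau$ is open in $\wedge^3E^\vee$.
\end{lemma}

\begin{proof}
The contraction of a volume form in three variables with a non-zero vector has
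rank two, and that vector spans its kernel. This gives the assertions on
$\tau_x$. The identity component of the stabilizer of $\tau$ is therefore
$\SL(E_+)\times\SL(E_-)$, and the orbit has dimension
$36-16=20=\dim\wedge^3E^\vee$.
\end{proof}

The scheme $T=\{p_1q_1=p_2q_2=p_3q_3\}\subset\bP(E)$ is the base locus of the
pencil of quadrics $\sum\lambda_ip_iq_i$ with $\sum\lambda_i=0$.

\begin{lemma}\label{lem:T}
The scheme $T$ is an integral threefold, singular exactly at the six
coordinate points. The pencil has exactly three singular members. Their
vertices are the three coordinate lines with coordinates $(p_i:q_i)$.
\end{lemma}

\begin{proof}
A member is singular exactly when some $\lambda_i$ vanishes. The other two
coefficients are then non-zero, so the vertex is the stated line, which meets
$T$ in its two coordinate points. The Jacobian criterion gives the singular
locus. The open set $\{p_1q_1\neq0\}$ of $T$ is a three-dimensional torus, and
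its complement is a union of eight planes. All components of $T$ have
dimension at least three, so $T$ is an irreducible complete intersection. Being
generically smooth, it is reduced.
\end{proof}

\subsection{A birational model with toric fibers}

Let $(\sigma,U_7)\in\Sigma\times\bP^3$. The two-form $\omega\coloneqq\sigma_e$
descends to $V_{10}/V_6$; suppose that it is non-degenerate there. The
$\omega$-orthogonal of $U_7$ is then a hyperplane $U_9\supset U_7$. Put
\[
E\coloneqq U_7/V_1\ \subset\ W\coloneqq U_9/V_1 .
\]
We have $\omega(E,W)=0$, and $\omega$ induces a non-zero form on the plane
$W/E$. Since $\sigma(V_1,U_7,U_9)=0$, the value $\sigma(x,y,n)$ is well defined
for $x,y\in E$ and $n\in W$. In particular $\sigma$ induces a trivector $\tau$
on $E$.

Suppose that $\tau$ lies in the open orbit of Lemma \ref{lem:six}. We obtain a
splitting $E=E_+\oplus E_-$ and quadratic forms on $E$,
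\[
Q_n(x)\coloneqq\sigma(x_+,x_-,n),\qquad n\in W.
\]
As $\tau(E_+,E_-,E)=0$, the form $Q_n$ depends only on the class of $n$ in
$W/E$. Call $(\sigma,U_7)$ \emph{good} if both suppositions hold and if, in
suitable coordinates $p_i$ on $E_+$ and $q_i$ on $E_-$, the $Q_n$ form the
pencil defining $T$.

\begin{lemma}\label{lem:good}
There is a dense open set $\Omega\subset\Sigma\times\bP^3$ whose points, with
values in any algebraically closed extension of $\CC$, are good pairs.
\end{lemma}

\begin{proof}
By Chevalley's theorem the good pairs are the geometric points of a
constructible set, so it suffices to show that they are dense. Fix $U_7$, a
non-degenerate $\omega$, and $n_1,n_2\in W$ giving a basis of $W/E$. Adding an
element of $\wedge^3(V_{10}/V_1)^\vee\subset\Sigma$ to $\sigma$ does not change
$\omega$, and lets us prescribe $\tau$ and the two forms
$\sigma(\cdot,\cdot,n_j)|_E$ arbitrarily. So for general $\sigma$ the trivector
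$\tau$ is in the open orbit, and $Q_{n_1},Q_{n_2}$ are general bilinear forms
on $E_+\times E_-$. Use the first to identify $E_-$ with $E_+^\vee$, and
diagonalize the second:
\[
Q_{n_1}=\sum p_iq_i,\qquad Q_{n_2}=\sum c_ip_iq_i,
\]
with distinct $c_i$. In the coordinates $p_i/(c_{i+1}-c_{i+2})$ and $q_i$,
with indices modulo three, these forms span the pencil of $T$.
\end{proof}

The following computation is the core of the proof.

\begin{proposition}\label{prop:fiber}
Let $(\sigma,U_7)$ be a good pair over an algebraically closed extension of
$\CC$. Let $v\in U_7\setminus V_6$ have image $x\in E$, with $x_+$ and $x_-$
non-zero. If $[x]\in T$, there is exactly one scalar $t$ with
$[v+te]\in X_1^\sigma$. If $[x]\notin T$, there is none.
\end{proposition}

\begin{proof}
We have $\sigma_{v+te}(e,\cdot)=-\omega(v,\cdot)$, a non-zero linear form with
kernel $U_9$. Lemma \ref{lem:rank} with $A=V_1$ gives
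$\rank\sigma_{v+te}=2+\rank\varphi_t$, where $\varphi_t$ is the form induced by
$\sigma_v+t\omega$ on $W$.

The restriction of $\varphi_t$ to $E$ is $\tau_x$. By Lemma \ref{lem:six}, it
is non-degenerate on a four-dimensional complement $M$ of
$\langle x_+,x_-\rangle$ in $E$. So $W=M\oplus N$, where $N$ is the
$\varphi_t$-orthogonal of $M$, and
\[
\rank\sigma_{v+te}=6+\rank\varphi_t|_N .
\]
Since $\omega(E,W)=0$, the space $N$ does not depend on $t$. It has a basis
$x_+,x_-,n_1,n_2$, where $n_1,n_2$ give a basis of $W/E$. In this basis
$\varphi_t|_N$ has matrix
\[
\begin{pmatrix}
0&0&-Q_{n_1}(x)&-Q_{n_2}(x)\\
0&0&Q_{n_1}(x)&Q_{n_2}(x)\\
Q_{n_1}(x)&-Q_{n_1}(x)&0&r(t)\\
Q_{n_2}(x)&-Q_{n_2}(x)&-r(t)&0
\end{pmatrix},
\]
with $r(t)=\sigma(v,n_1,n_2)+t\,\omega(n_1,n_2)$. The matrix vanishes exactly
when $[x]\in T$ and $r(t)=0$. As $\omega(n_1,n_2)\neq0$, the last equation has
a unique solution.
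\end{proof}

\begin{proposition}\label{prop:model}
For general $\sigma\in\cD^{1,6,10}$, the variety $X_1^\sigma$ is an
irreducible sixfold and $\pi\colon X_1^\sigma\dashrightarrow X_{1.2}^\sigma$ is
birational. The morphism $X_{1.2}^\sigma\to\bP^3$ is dominant. Its geometric
generic fiber is the base locus $T$ of the pencil $(Q_n)$, and its general
fiber is projectively equivalent to $T$.
\end{proposition}

\begin{proof}
Let $I^\circ\subset I$ be the open set where $(\sigma,V_6+\CC v)\in\Omega$ and
$\tau_x$ has rank four, $x$ being the class of $v$. It is non-empty by
Proposition \ref{prop:fiber}. So for general $\sigma$, Lemma \ref{lem:dense}
shows that $X^\circ\coloneqq I^\circ_\sigma$ is dense in $X_1^\sigma$. By
Proposition \ref{prop:fiber}, over each geometric point of the open set
$\Omega_\sigma\subset\bP^3$, the map $\pi$ is a bijection from the fiber of
$X^\circ$ onto
\[
T^\circ\coloneqq T\setminus\bigl(\bP(E_+)\cup\bP(E_-)\cup\bP(V_6/V_1)\bigr).
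\]
This set is dense in $T$, because $T$ is an irreducible threefold spanning
$\bP(E)$.

Thus each fiber of $X^\circ\to\Omega_\sigma$ has dimension three and only one
three-dimensional component. Every component of $X^\circ$ has dimension at
least six, so it has dimension six and contains that component of the general
fiber. Hence $X^\circ$ is irreducible. Since $\pi$ is injective on $X^\circ$
and the characteristic is zero, $\pi$ is birational onto $X_{1.2}^\sigma$.

The geometric generic fiber of $X_{1.2}^\sigma$ is reduced, again because the
characteristic is zero, and $T^\circ$ is dense in it. So it equals $T$. The
coordinates $p_i,q_i$ are defined over a finite extension of $k$, and spreading
them out gives the assertion on the general fiber.
\end{proof}

\subsection{Rationality of the generic fiber}

\begin{proposition}\label{prop:form}
Let $F$ be a field of characteristic zero, $E$ a six-dimensional $F$-vector
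space, and $Y\subset\bP(E)$ a closed subscheme. Assume that $Y_{\bar F}=T$ in
suitable coordinates over $\bar F$, and that the corresponding pair
$\{E_+,E_-\}$ is stable under $\Gamma=\Gal(\bar F/F)$. If $Y$ has a point over
an extension $F'/F$ of odd degree, then $Y$ contains an $F$-line and is
$F$-rational.
\end{proposition}

\begin{proof}
\emph{Step 1: the case $F'=F$.} Let $[x]\in Y(F)$. If $x_+$ and $x_-$ are
non-zero, the line $\bP\langle x_+,x_-\rangle$ is $\Gamma$-stable, and it lies
in $T$ because the equations of $T$ are bilinear. Otherwise $[x]$ lies in one
of the planes $\bP(E_\pm)\subset T$, and that plane is then $\Gamma$-stable.
In both cases $Y$ contains an $F$-line $\ell$.

Choose coordinates $s_1,s_2,z_1,\dots,z_4$ over $F$ with $\ell=\{z=0\}$. The
equations of $Y$ take the form
\[
l_{j1}(z)\,s_1+l_{j2}(z)\,s_2+f_j(z)=0,\qquad j=1,2,
\]
with $l_{ji}$ linear and $f_j$ quadratic. Suppose that
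$l_{11}l_{22}=l_{12}l_{21}$. By unique factorization, the rows or the columns
of $(l_{ji})$ are linearly dependent over $F$. In the first case a quadric of
the pencil is singular along $\ell$, and hence so is $Y$. In the second case
all quadrics of the pencil are singular at some point of $\ell$. Both
contradict Lemma \ref{lem:T}. So the equations can be solved uniquely for
$s_1,s_2$ where $\det(l_{ji})\neq0$. As $Y$ is integral, the projection
$Y\dashrightarrow\bP^3_F$ from $\ell$ is birational.

\emph{Step 2: the case $[F':F]=2m+1$.} By Step 1, it suffices to find an
$F$-point. By Lemma \ref{lem:T}, the group $\Gamma$ permutes the six coordinate
points and preserves their partition into three pairs. Choose an $F$-vector
$u\in E$ with no zero coordinate, and rescale the coordinates so that
$u=(1,\dots,1)$. Since $\Gamma$ fixes $u$, it now permutes the six basis
vectors themselves. Therefore coordinatewise multiplication makes the
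complement $G\subset\bP(E)$ of the coordinate hyperplanes a commutative group
defined over $F$. The automorphism $y\mapsto y^*$ of $G$ that exchanges $p_i$
and $q_i$ for all $i$ is also defined over $F$.

In the rescaled coordinates, $Y\cap G$ is given by prescribing the ratio
$(p_1q_1:p_2q_2:p_3q_3)$. In other words,
\[
Y\cap G=\{y\in G\mid y\,y^*=\gamma\}
\]
for some $\gamma\in G(\bar F)$ with $\gamma^*=\gamma$. As $Y\cap G$ is
non-empty and defined over $F$, we have $\gamma\in G(F)$.

By Step 1 over $F'$, the set $Y(F')$ is dense, so it contains a point $y$ of
$G$. Let $\operatorname{Nm}(y)\in G(F)$ be the product of the images of $y$
under the $2m+1$ embeddings of $F'$ into $\bar F$ over $F$. The point
$y_0\coloneqq\gamma^{-m}\operatorname{Nm}(y)\in G(F)$ satisfies
\[
y_0\,y_0^*=\gamma^{-2m}\operatorname{Nm}(y\,y^*)=\gamma^{-2m}\gamma^{2m+1}
=\gamma .
\]
Hence $y_0\in Y(F)$.
\end{proof}

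Let $H$ be the relative hyperplane class of $\bP(\cV_7/V_1)$, and $h$ the
pullback of the hyperplane class of $\bP^3$. For a fourfold
$Z\subset X_{1.2}^\sigma$, the number $Z\cdot H\cdot h^3$ is the degree of the
curve that $Z$ cuts on a general fiber. It is also the degree of the generic
fiber $Z_k\subset\bP^5_k$.

\begin{theorem}\label{thm:1610}
For general $\sigma\in\cD^{1,6,10}$, the following are equivalent:
\begin{enumerate}
\item some four-dimensional subvariety $Z\subset X_{1.2}^\sigma$ has
$Z\cdot H\cdot h^3$ odd;
\item $X_{1.2/k}^\sigma$ has a closed point of odd degree;
\item $X_{1.2/k}^\sigma$ is $k$-rational.
\end{enumerate}
When they hold, $X_{1.2}^\sigma$ and $X_1^\sigma$ are rational.
\end{theorem}

\begin{proof}
At the generic point of $\bP^3$, the space $E$ and the trivector $\tau$ are
defined over $k$, so $\{E_+,E_-\}$ is Galois stable by Lemma \ref{lem:six}. In
view of Proposition \ref{prop:model}, we may apply Proposition \ref{prop:form}
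to $Y=X_{1.2/k}^\sigma$.

If (1) holds, a $k$-hyperplane not containing the curve $Z_k$ cuts on it a
zero-cycle of odd degree. Some point of this cycle has odd degree, which gives
(2). Proposition \ref{prop:form} shows that (2) implies (3). If (3) holds, then
$Y$ has a $k$-point, hence contains a $k$-line by the same proposition. The
closure $Z$ of this line has $Z\cdot H\cdot h^3=1$, which gives (1).

Finally, $k$ is purely transcendental over $\CC$, so (3) implies that
$X_{1.2}^\sigma$ is rational. By Proposition \ref{prop:model}, so is
$X_1^\sigma$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:1610} characterizes rationality over $\CC(\bP^3)$, but gives
no obstruction to rationality over $\CC$. Is $X_1^\sigma$ irrational for very
general $\sigma\in\cD^{1,6,10}$?

The map $[x]\mapsto([x_+],[x_-])$ sends $T$ to a sextic del Pezzo surface in
$\bP^2\times\bP^2$ and contracts the lines used in Step 1 above. So the
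construction attaches to $\sigma$ a fibration in such surfaces over an open
subset of $\bP^3$. On the other hand, Brooke, Flapan, Frei and Marquand
\cite{BFFM} show that, for very general $\sigma\in\cD^{1,6,10}$, the section
$X_1^\sigma\cap\bP(V_6)$ is a smooth cubic fourfold of discriminant $24$. Can
the del Pezzo fibration be constructed directly from this cubic?

\end{document}
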